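**On the form of the sheets of maximal real surfaces**

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with the knotting of components of a nonsingular real algebraic surface in projective space. A surface of degree $m$ can have a number of knotted components of order $m^3$. We prove that an M-surface, which always has a number of components of order $m^3$, has fewer than $\frac52m^2$ knotted ones. A similar restriction holds for the diffeomorphism types of components of complete intersections of any dimension.

## 1. Introduction

In his sixteenth problem Hilbert asks about the number, the form and the position of the sheets of a real algebraic surface. The classical restrictions are homological. They include the Smith inequality, the Petrovskii–Oleinik inequality [PO], Rokhlin's congruences, and Mikhalkin's extensions of these congruences for curves on surfaces [Mi]. They are strongest for M-surfaces, for which the Smith inequality is an equality.

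The main open question here concerns the number of sheets. For large degree $m$ its maximum lies asymptotically between $\frac38m^3$ (Bihan [Bi], Brugallé [Br]) and $\frac5{12}m^3$. I did not succeed in narrowing this gap. The results below are much more modest, and they concern the form of the sheets.

Without a maximality assumption nothing restricts this form. By Ancona's theorem [An], a prescribed closed hypersurface of $\mathbf R^q$ can occur on the order of $m^q$ times in a hypersurface of degree $m$. Theorem 1 shows that this fails for M-surfaces: as $m$ grows, almost all their sheets are unknotted. Theorem 2 gives the corresponding restriction in every dimension. For instance, few components of an M-threefold can have Heegaard genus greater than their first $\mathbf Z_2$-Betti number.

The proofs combine two known ideas. The first is to bound the topology of a real variety by counting complex critical points. It goes back to Petrovskii and Oleinik [PO], Thom [T] and Milnor [M]. The second is that knotting forces extra critical points of a height function. It is due to Langevin and Rosenberg [LR], Morton [Mo] and Meeks [Me], who proved sharper forms of Lemma 3 below. The observation added here is that on an M-variety the homology uses up almost all the available critical points. I do not know whether an M-surface can have a knotted component at all.

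## 2. Notations and formulations of main theorems

Let $B\subset P^q$ be a nonsingular real complete intersection of dimension $n\ge2$. Its sets of complex and real points are $\mathbf CB$ and $\mathbf RB$. All homology has coefficients in $\mathbf Z_2$, and $b$ denotes the total Betti number. Define $k$ by
$$b(\mathbf RB)=b(\mathbf CB)-2k .$$
By Smith theory $k$ is a nonnegative integer, and $B$ is an M-variety if $k=0$.

Choose a real Lefschetz pencil of hyperplanes and a real member $H$ of it transversal to $B$. This is possible because real pencils are Zariski dense among all pencils. Put $A=B\cap H$, and let $Z$ be the intersection of $B$ with the axis of the pencil.

In the affine space $\mathbf RP^q\setminus H$ the pencil consists of the level sets of a linear function $h$. The restriction of $h$ to $\mathbf RB\setminus H$ has nondegenerate critical points with distinct values. For a component $F$ of $\mathbf RB$, let $\nu(F)$ be the number of these points on $F$.

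We call $F$ *perfect* if $F\cap H=\emptyset$ and $\nu(F)=b(F)$. By the Morse inequalities, $h$ then has exactly $b_i(F)$ critical points of index $i$ on $F$.

Now let $q=3$. We call $F$ *standard* if it misses some real plane and, in the sphere $S^3=\mathbf R^3\cup\{\infty\}$ obtained from the complement of that plane, it bounds a handlebody on each side. By Waldhausen's theorem [W], such a surface is isotopic in $S^3$ to the usual unknotted surface of its genus.

The choice of the plane does not matter. If $F$ misses two planes, it lies in a smooth closed ball missing both, and any two embeddings of a ball in $S^3$ differ by a diffeomorphism of $S^3$.

**Theorem 1.** *Let $B\subset P^3$ be a nonsingular real surface of degree $m\ge2$.*

*a) The number of components of $\mathbf RB$ that are not standard is at most*
$$k+\frac{5m^2-14m+12}{2}.$$
*If $B$ is an M-surface, they make up a proportion at most $30/m+O(m^{-2})$ of all components.*

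*b) Let $L$ be any real plane transversal to $B$. Suppose that the affine surface $B\setminus L$ is maximal, that is, $b(\mathbf RB\setminus L)=1+(m-1)^3$. Let $\Omega$ be the closure of a bounded component of the complement of $\mathbf RB$ in $\mathbf RP^3\setminus L$, and let $r$ be the number of components of $\partial\Omega$. Then $\Omega$ is obtained from a handlebody of genus $b_1(\Omega)$ by attaching $r-1$ handles of index 2. In particular, every innermost compact component of $\mathbf RB\setminus L$ bounds a handlebody.*

*c) The term $k$ in a) cannot be dropped. There is $c>0$ such that for every large $m$ some nonsingular real surface of degree $m$ has at least $cm^3$ components that are not standard.*

**Theorem 2.** *For a nonsingular real complete intersection of dimension $n\ge2$,*
$$\sum_{F\cap H=\emptyset}\bigl(\nu(F)-b(F)\bigr)\le 2k+4b(\mathbf CA)+b(\mathbf CZ)-4n .$$
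*The number of components of $\mathbf RB$ that are not perfect is at most*
$$k+\tfrac52\,b(\mathbf CA)+\tfrac12\,b(\mathbf CZ)-2n .$$
*The fundamental group of a perfect component $F$ is generated by $b_1(F)$ elements. If such a component is a $\mathbf Z_2$-homology sphere, it is homeomorphic to $S^n$. If $n=3$, its Heegaard genus is $b_1(F)$.*

For an M-hypersurface of degree $m$ and fixed dimension $n$, the number of exceptional components is therefore $O(m^n)$, while $b(\mathbf RB)\sim m^{n+1}$.

## 3. Proof of theorem 2

**Lemma 1.** *The number of complex critical points of the pencil is*
$$N=b(\mathbf CB)+2b(\mathbf CA)+b(\mathbf CZ)-4n .$$

*Proof.* Blow up $\mathbf CB$ along $\mathbf CZ$. The result has Euler characteristic $\chi(\mathbf CB)+\chi(\mathbf CZ)$. It maps to $\mathbf CP^1$ with general fibre diffeomorphic to $\mathbf CA$ and with $N$ nondegenerate critical points. Hence
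$$\chi(\mathbf CB)+\chi(\mathbf CZ)=2\chi(\mathbf CA)+(-1)^nN .$$

Let $V$ be a nonsingular complex complete intersection of dimension $j$. By the Lefschetz theorem its integral homology has no torsion, and outside degree $j$ it has the Betti numbers of $\mathbf CP^j$. Therefore
$$\chi(V)=j+1+(-1)^j\bigl(b(V)-j-1\bigr).$$
Substituting $V=\mathbf CB,\ \mathbf CA,\ \mathbf CZ$ gives the lemma. ∎

**Lemma 2.** *Every component $F$ of $\mathbf RB$ satisfies $\nu(F)\ge b(F)-2b(F\cap H)$.*

*Proof.* Let $\tilde F$ be the blow-up of $F$ along $F\cap\mathbf RZ$. The projection $\tilde F\to F$ has degree one modulo 2, so $b(\tilde F)\ge b(F)$.

The pencil defines a map $\tilde F\to\mathbf RP^1$ with exactly $\nu(F)$ critical points, all nondegenerate. The manifold $Y=F\cap H$ is a regular fibre of this map. Remove a thin open neighbourhood $Y\times(0,1)$ of $Y$ made of fibres, and call the remainder $W$.

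The map restricts to a Morse function from $W$ to a segment, and the preimage of each end of the segment is a copy of $Y$. Morse theory gives
$$b(W)\le b(Y)+\nu(F).$$
By excision $b(\tilde F,W)=b(Y)$. The exact sequence of the pair $(\tilde F,W)$ now gives $b(\tilde F)\le\nu(F)+2b(Y)$. ∎

Sum the inequality of Lemma 2 over the components that meet $H$. Since $\sum_F\nu(F)\le N$, we get
$$\sum_{F\cap H=\emptyset}\bigl(\nu(F)-b(F)\bigr)\le N-b(\mathbf RB)+2b(\mathbf RA).$$
Lemma 1 and the Smith inequality $b(\mathbf RA)\le b(\mathbf CA)$ turn this into the first inequality of the theorem.

Each summand on the left is nonnegative by the Morse inequalities. It is also even, because both $\nu(F)$ and $b(F)$ are congruent to $\chi(F)$ modulo 2. So at most
$$k+2b(\mathbf CA)+\tfrac12b(\mathbf CZ)-2n$$
of the components that miss $H$ fail to be perfect.

The closed manifold $\mathbf RA$ has positive dimension, so it has at most $\frac12b(\mathbf RA)\le\frac12b(\mathbf CA)$ components. At most that many components of $\mathbf RB$ meet $H$. Adding the two estimates gives the second inequality.

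A perfect component $F$ has a handle decomposition with exactly $b_i(F)$ handles of index $i$. Thus $\pi_1(F)$ is generated by $b_1(F)$ elements. If $F$ is a $\mathbf Z_2$-homology sphere, there are only two handles, and $F$ is homeomorphic to $S^n$ by Reeb's theorem. If $n=3$, the decomposition is a Heegaard splitting of genus $b_1(F)$, and no splitting has smaller genus. This proves Theorem 2.

## 4. Proof of theorem 1

**Lemma 3.** *Let $F\subset\mathbf R^3$ be a closed connected surface. Suppose that a linear function $h$ restricts to a Morse function on $F$ with distinct critical values, one local minimum and one local maximum. Then $F$ bounds a handlebody on each side in $S^3$.*

*Proof.* Let $D$ be the closure of one of the two sides of $F$. Follow the set $D\cap\{h\le a\}$ as $a$ passes a critical value of $h|_F$. If the gradient of $h$ at the critical point is directed into $D$, a handle is attached whose index is that of the critical point. Otherwise the topological type does not change.

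Suppose first that $D$ is the bounded side. The minimum gives a handle of index 0, and each saddle gives a handle of index 1 or nothing. The only local maximum is the global one, so $D$ lies below it and nothing is attached there. Hence $D$ is a handlebody.

Now let $D$ be the unbounded side, and put $D_a=(D\cap\{h\le a\})\cup\{\infty\}$. For $a$ below the minimum, $D_a$ is a ball. The minimum changes nothing, and each saddle gives a handle of index 1 or nothing. So $D_a$ is a handlebody for $a$ slightly below the maximum.

For such $a$ the set $F\cap\{h\ge a\}$ is a small cap. The rest of $D\cup\{\infty\}$ is then a ball, and it meets $D_a$ in a disc: the part of the plane $h=a$ outside the cap, together with $\infty$. Hence $D\cup\{\infty\}$ is also a handlebody. ∎

**Part a).** By Lemma 3 every perfect component is standard. For a surface of degree $m$ in $P^3$ we have
$$n=2,\qquad b(\mathbf CA)=m^2-3m+4,\qquad b(\mathbf CZ)=m .$$
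The stated bound now follows from Theorem 2.

It remains to estimate the total number of components. We have
$$4b_0(\mathbf RB)=b(\mathbf RB)+\chi(\mathbf RB),\qquad b(\mathbf CB)=2+2p_g+h^{1,1},\qquad p_g=\binom{m-1}{3}.$$
The Petrovskii–Oleinik inequality states that $\chi(\mathbf RB)\ge2-h^{1,1}$. Therefore
$$b_0(\mathbf RB)\ge\frac{p_g+2-k}{2}.$$
For $k=0$ the right-hand side is $m^3/12+O(m^2)$, which gives the stated proportion.

**Part b).** Identify $\mathbf RP^3\setminus L$ with $\mathbf R^3$, and let $f=0$ be the equation of $U=\mathbf RB\setminus L$. A small perturbation of $f$ preserves the isotopy type of the pair $(\mathbf RB,L)$, so we may assume that $f$ is a Morse function. By Bézout's theorem it has at most $(m-1)^3$ critical points.

Since $L$ is transversal to $B$, the leading form of $f$ has no critical point other than the origin. Hence $|\nabla f|$ is bounded below outside a compact set. Morse theory therefore applies to $|f|$ on the closure $\Omega$ of every component of $\mathbf R^3\setminus U$, whether bounded or not. If $N_\Omega$ is the number of critical points of $f$ in $\Omega$, it gives
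$$b(\Omega,\partial\Omega)\le N_\Omega .$$

By excision and the exact sequence of the pair $(\mathbf R^3,U)$,
$$\sum_\Omega b(\Omega,\partial\Omega)=b(\mathbf R^3,U)=b(U)-1=(m-1)^3\ge\sum_\Omega N_\Omega .$$
Thus $N_\Omega=b(\Omega,\partial\Omega)$ for every $\Omega$.

If $\Omega$ is bounded, Lefschetz duality gives $N_\Omega=b(\Omega)$. The function $-|f|$ then builds $\Omega$ from exactly $b_i(\Omega)$ handles of index $i$. We have $b_0(\Omega)=1$ and $b_3(\Omega)=0$, and $b_2(\Omega)=r-1$ by Alexander duality. This proves b).

**Part c).** The substitution below is the one used in [An]. Take the boundary of a tubular neighbourhood of a trefoil knot in the cube $(-1,1)^3$. This torus is not standard, since the fundamental group of its exterior is not cyclic. By polynomial approximation there is a real polynomial $P$, of some degree $e$, whose zero set has a regular component $K\subset(-1,1)^3$ isotopic to this torus.

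Put $s=[m/e]$, and let $T_s$ be the Chebyshev polynomial of degree $s$. The map $(T_s(x),T_s(y),T_s(z))$ sends each of $s^3$ disjoint open boxes diffeomorphically onto the cube. So the zero set of
$$P\bigl(T_s(x),T_s(y),T_s(z)\bigr)$$
has $s^3$ regular compact components, each isotopic to $K$ or to its mirror image.

Homogenize this polynomial to degree $m$ and perturb it slightly so that it defines a nonsingular surface. The $s^3$ knotted components persist. This proves c) and completes the proof of Theorem 1.
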